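\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\NP}{$\mathsf{NP}$\xspace}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\prob}{\textsc{Shortest Perfect Matching Reconfiguration}\xspace}
\newcommand{\sched}{\textsc{Tree Scheduling}\xspace}
\newcommand{\dem}{\textsc{Flips with Demands}\xspace}
\newcommand{\defprob}[4]{\begin{quote}#1\\ {\bf Input:} #2\\ {\bf #3:} #4\end{quote}}

\title{Shortest Reconfiguration of Perfect Matchings:\\
A Dichotomy for Treewidth and Outerplanarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
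\maketitle

\begin{abstract}
A path on the perfect matching polytope of a graph is a sequence of perfect
matchings in which each step flips one alternating cycle. Ito, Kakimura,
Kamiyama, Kobayashi and Okamoto found shortest such paths in $O(n^5)$ time for
outerplanar graphs, and asked about $k$-outerplanar graphs for fixed $k\ge2$.
We determine how far their theorem extends. A shortest path can be found in
$O(n^2)$ time for every graph of treewidth at most two, which matches the
worst-case size of the output. For outerplanar graphs, its length can be
computed in linear time. In contrast, the problem is \NP-hard for
$2$-outerplanar graphs of treewidth three, even if they are bipartite, have
maximum degree three, and have bounded pathwidth.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}, the solutions of a problem are the
vertices of a large graph whose edges represent permitted changes. A
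\emph{shortest reconfiguration problem} asks for a shortest path in that graph,
given only the underlying instance and the two endpoints. Such problems are
usually hard, and one wants to know which restrictions on the instance make
them tractable.

This paper concerns perfect matchings under the \emph{alternating cycle} model.
Two perfect matchings $M$ and $N$ of a graph $G$ are adjacent when their
symmetric difference $M\sd N$ is one cycle. We can always get from $M$ to $N$ by
flipping the cycles of $M\sd N$ in turn. This may be far from optimal, because a
few long cycles can do the work of many short ones.

\subsection{Related Work}

\paragraph*{The Alternating Cycle Model}
Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{IKKKO} solved the shortest
reconfiguration problem in $O(n^5)$ time for outerplanar graphs with $n$
vertices. They expressed the optimum through the diameters of subtrees of a dual
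tree, and they proposed $k$-outerplanar graphs, for fixed $k\ge2$, as the next
case to study. We are not aware of a faster algorithm or of an answer to this
question.

The same paper proved \NP-hardness for planar graphs and for bipartite graphs.
Independently, Aichholzer et al.~\cite{ACHKMSV} proved it for planar bipartite
graphs of maximum degree three.

\paragraph*{Distances on Matching Polytopes}
By a theorem of Chv\'atal~\cite{Chvatal}, adjacency in this model is adjacency
on the perfect matching polytope. For bipartite graphs of maximum degree three,
Cardinal and Steiner~\cite{CS} ruled out constant-factor approximation of
shortest paths on this polytope, unless $\mathsf P=\mathsf{NP}$. Livanos and
Ma~\cite{LM} raised the factor to $n^{1-\varepsilon}$. Computing the diameter of
the polytope is \NP-hard by N\"obel and Steiner~\cite{NS}, and $\Pi_2^p$-hard by
Wulf~\cite{Wulf}.

\paragraph*{Further Related Work}
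For each fixed $t$, the existence of a sequence of $t$ flips is expressible in
monadic second-order logic. It can therefore be tested in linear time on graphs
of bounded treewidth~\cite{Courcelle}; see~\cite{MNRW} for this approach to
reconfiguration. The hardness proofs for distances
in~\cite{IKKKO,ACHKMSV,CS,LM} all concern pairs of matchings at distance two, so
they do not carry over to bounded treewidth. The model in which only $4$-cycles
may be flipped is studied in~\cite{Bonamy}.

\subsection{Our Contribution}

We prove the following.
\begin{enumerate}
\item For graphs of treewidth at most two, a shortest reconfiguration sequence
can be found in $O(n^2)$ time (Theorem~\ref{thm:sp}). The cycles in the output
can have total length $\Omega(n^2)$, already for outerplanar graphs
(Proposition~\ref{prop:output}).
\item For outerplanar graphs, the length of a shortest sequence can be computed
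in $O(n)$ time (Theorem~\ref{thm:outer}).
\item The problem is \NP-hard for $2$-outerplanar bipartite graphs of maximum
degree three, treewidth at most three, and bounded pathwidth
(Theorem~\ref{thm:hard}).
\end{enumerate}
The first two results replace the bound $O(n^5)$ by optimal bounds, and the
third answers the question of~\cite{IKKKO}. Thus, if $\mathsf P\ne\mathsf{NP}$,
the problem is solvable in polynomial time on graphs of treewidth at most $k$ if
and only if $k\le2$, and on $k$-outerplanar graphs if and only if $k=1$.

\paragraph*{Technical Key Points}
The first point is that, across a separator of size two, only the \emph{number}
of cycles that pass through matters. Any two partial solutions that agree on
this number can be interleaved. This gives a recurrence that needs no dual tree.

The second point is that, across a separator of size three, the \emph{order} of
the cycles matters as well. We exploit this by encoding the vertices of a
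\textsc{Vertex Cover} instance as positions in the reconfiguration sequence. The
graph itself can then stay narrow.

\section{Problem Definition}

Graphs may have parallel edges but no loops. We write $n=|V(G)|+|E(G)|$; for
simple graphs in the classes we consider, $n=O(|V(G)|)$. A graph is
\emph{$k$-outerplanar} if it has a plane drawing from which nothing remains
after the vertices on the outer face are deleted $k$ times. Outerplanar means
$1$-outerplanar, and such graphs have treewidth at most two. Paths and cycles
are regarded as edge sets when convenient.

A \emph{reconfiguration sequence} of \emph{length} $t$ from $M$ to $N$ is a
sequence $M=M_0,M_1,\dots,M_t=N$ of perfect matchings in which every
$M_{i-1}\sd M_i$ is a cycle. Each step is called a \emph{flip}. The sequence is
output by listing the edges of these cycles.

\defprob{\prob}{Perfect matchings $M$ and $N$ of a graph $G$.}{Find}{A
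reconfiguration sequence from $M$ to $N$ of minimum length.}

The minimum length for $I=(G,M,N)$ is denoted by $\opt(I)$. Since $M\sd N$ is a
union of disjoint cycles, $\opt(I)\le n/2$.

\section{Algorithms for Treewidth Two and for Outerplanar Graphs}

This section proves the following two theorems.

\begin{theorem}\label{thm:sp}
On graphs of treewidth at most two, \prob has an $O(n^2)$-time algorithm.
\end{theorem}

\begin{theorem}\label{thm:outer}
On outerplanar graphs, $\opt(I)$ can be computed in $O(n)$ time.
\end{theorem}

An edge that lies in no perfect matching is never flipped. We find all such
edges in linear time, by the standard bottom-up and top-down passes over a tree
decomposition, and delete them. The components of the remaining graph can be
treated separately. No component has a cut vertex $v$, because $v$ would always
be matched into the unique odd part left by its removal. We may therefore assume
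that \emph{$G$ is $2$-connected and every edge lies in a perfect matching}. Here
two vertices joined by parallel edges count as $2$-connected.

\subsection{Technical Highlight}

We decompose $G$ into pieces with two terminals. To each piece we associate a
function that gives the cost of reconfiguring it when exactly $p$ cycles pass
through it. Series composition essentially adds these functions, and parallel
composition is a minimization subject to triangle inequalities. Each function is
linear once $p$ exceeds twice the size of the piece, and this leads to quadratic
time. In an outerplanar graph, one side of every parallel composition is a
single edge. The composition then shifts the slopes of the function, which we do
lazily with a stack.

\subsection{Preliminaries: Pieces and Moves}

Fix an edge $e_0$. The graph $G-e_0$ is a two-terminal series-parallel graph
whose terminals are the ends of $e_0$, and a decomposition into binary series
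and parallel compositions can be found in linear time~\cite{Duffin,VTL}. We
regard $G$ as the parallel composition of $G-e_0$ and $e_0$. The subgraphs in
this decomposition, including $G$, are called \emph{pieces}.

Let $H$ be a piece with terminals $s,t$. A \emph{local matching} is a matching
of $H$ that covers every vertex other than possibly $s$ and $t$. A step from one
local matching to another is a \emph{cycle move} if their symmetric difference
is a cycle, and a \emph{path move} if it is an $s$--$t$ path. A cycle move
preserves the set of covered terminals, and a path move complements it.

Let $c_H(p)$ be the minimum number of cycle moves in a sequence of moves from
$M\cap E(H)$ to $N\cap E(H)$ that has exactly $p$ path moves. If there is no
such sequence, let $c_H(p)=\infty$. Put
\[
g_H(p)=2c_H(p)+p .
\]
Then $\opt(I)=g_G(0)/2$. For a single edge $e$, let
$\lambda(e)=|M\cap\{e\}|+|N\cap\{e\}|$, as in~\cite{IKKKO}. We have $g_e(p)=p$
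if $p\equiv\lambda(e)$, and $g_e(p)=\infty$ otherwise. All congruences in this
paper are modulo two.

\begin{lemma}\label{lem:even}
If a piece $H$ is the parallel composition of $H_1$ and $H_2$, then $|V(H_1)|$
and $|V(H_2)|$ are even.
\end{lemma}
\begin{proof}
Let $H_0$ be the subgraph formed by $s$, $t$ and the edges outside $H$. A
perfect matching of $G$ covers each terminal in exactly one of $H_0,H_1,H_2$,
and the number of terminals covered in $H_i$ has the parity of $|V(H_i)|$.
Suppose that some $H_i$ has odd order. Then exactly two of them do, and no
perfect matching covers a terminal in the third. If $H\ne G$, each of the three
has an edge at a terminal, which contradicts our assumption on $G$. If $H=G$,
both $H_0$ and $e_0$ have even order, again a contradiction.
\end{proof}

A local matching of such an $H$ therefore covers both terminals in $H_1$, both in
$H_2$, or neither. We say that the \emph{token} is at $1$, $2$ or $0$,
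respectively. Let $a$ and $b$ be its positions for $M\cap E(H)$ and
$N\cap E(H)$. A triple $(p_0,p_1,p_2)$ of nonnegative integers is
\emph{admissible} if
\begin{itemize}
\item $p_0+p_1+p_2$ is even,
\item each $p_i$ is at most the sum of the other two, and
\item $p_a>0$ or $p_0=p_1=p_2=0$.
\end{itemize}
Its \emph{cost} is $g_{H_1}(p_1)+g_{H_2}(p_2)$.

\subsection{Characterization of the Optimal Value}

\begin{lemma}\label{lem:series}
If $H$ is the series composition of $H_1$ and $H_2$, then
$g_H(p)=g_{H_1}(p)+g_{H_2}(p)-p$.
\end{lemma}
\begin{proof}
We show that $c_H=c_{H_1}+c_{H_2}$. A cycle move of $H$ lies in one part, and a
path move of $H$ restricts to a path move in each part. This gives
$c_H\ge c_{H_1}+c_{H_2}$.

Conversely, take sequences for $H_1$ and $H_2$ with $p$ path moves each. Perform
their $j$-th path moves together, for each $j$, and perform the cycle moves
separately in between. The common vertex of $H_1$ and $H_2$ is initially covered
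in exactly one part, and every step preserves this property. The result is a
valid sequence for $H$.
\end{proof}

\begin{lemma}\label{lem:parallel}
If $H$ is the parallel composition of $H_1$ and $H_2$, then $g_H(p)$ is the
minimum cost of an admissible triple with $p_0=p$.
\end{lemma}
\begin{proof}
Consider a sequence for $H$ with $p$ path moves. For $i=1,2$, let $x_{0i}$ count
the path moves that lie in $H_i$. Let $x_{12}$ count the cycle moves that use
edges of both parts; each consists of a path move in each part. A move counted
by $x_{ij}$ carries the token between $i$ and $j$, and no other move changes its
position. The token thus traces a walk that starts at $a$, and so
\[
(p_0,p_1,p_2)=(x_{01}+x_{02},\ x_{01}+x_{12},\ x_{02}+x_{12})
\]
is admissible. The sequence has at least $c_{H_1}(p_1)+c_{H_2}(p_2)+x_{12}$
cycle moves. Since $2x_{12}=p_1+p_2-p$, the value $g_H(p)$ is at least the
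stated minimum.

Conversely, take an admissible triple of finite cost. Form the multigraph on
$\{0,1,2\}$ with $x_{ij}=(p_i+p_j-p_k)/2$ edges between $i$ and $j$, where
$\{i,j,k\}=\{0,1,2\}$. Vertex $i$ has degree $p_i$. For $i=1,2$, finiteness of
the cost implies that $p_i$ is odd if and only if exactly one of $a,b$ equals
$i$. The same holds for $i=0$ because the sum is even. Any two edges share a
vertex, and $a$ is not isolated unless there are no edges. Hence there is an
Euler trail from $a$ to $b$.

Take optimal sequences for $H_1$ and $H_2$ with $p_1$ and $p_2$ path moves, and
follow the trail. At an edge $0i$, perform the next path move of $H_i$. At an
edge $12$, perform the next path moves of both parts together. The cycle moves
of each part are performed separately when they come up. Throughout, $H_i$
covers the terminals exactly when the trail is at $i$, so the union is always a
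local matching. The resulting sequence has $p_0$ path moves and
$c_{H_1}(p_1)+c_{H_2}(p_2)+x_{12}$ cycle moves.
\end{proof}

\subsection{Algorithm for Treewidth Two}

Let $R_H=2|E(H)|$. For a parallel composition $H$, let $\hat g_H(q)$ be the
minimum cost of an admissible triple $(q,p_1,p_2)$ with $p_1\le R_{H_1}$ and
$p_2\le R_{H_2}$. Note that $\hat g_H(q)=\infty$ for $q>R_H$.

\begin{lemma}\label{lem:shape}
Every piece $H$ satisfies the following.
\begin{enumerate}
\item[\rm(i)] $g_H(p+2)\le g_H(p)+2$ for all $p\ge0$.
\item[\rm(ii)] $g_H(p+2)=g_H(p)+2$ for all $p\ge R_H-1$.
\item[\rm(iii)] Suppose that $H$ is a parallel composition. If $p=a=0$, then
$g_H(0)=g_{H_1}(0)+g_{H_2}(0)$. In all other cases,
\begin{equation}\label{eq:closure}
g_H(p)=\min_{q\equiv p}\bigl(\hat g_H(q)+|p-q|\bigr).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the decomposition. Statements (i) and (ii) are clear for an
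edge, and they pass to a series composition by Lemma~\ref{lem:series}. Let $H$
be a parallel composition. If $p=a=0$, only the zero triple is admissible, which
gives the first part of (iii).

Let $(q,p_1,p_2)$ be admissible. We can raise $q$ by two and stay admissible, as
follows. The zero triple becomes $(2,0,2)$ if $a=2$, and $(2,2,0)$ otherwise. A
nonzero triple needs no other change unless $q=p_1+p_2$, in which case we also
raise $p_1$ by two. We can also lower $q\ge2$ by two, unless $q-2=a=0$. No other
change is needed unless $q=|p_1-p_2|$, in which case we raise the smaller of
$p_1,p_2$ by two. By (i) for $H_1$ and $H_2$, each of these adjustments adds at
most two to the cost. This proves (i) for $H$, and ``$\le$''
in~\eqref{eq:closure}.

For ``$\ge$'', start with an optimal triple $(q,p_1,p_2)$ in which $q=p$.
Suppose that $p_1>R_{H_1}$, so that $p_1\ge3$. Lower $p_1$ by two. If we had
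$p_1=|q-p_2|$, also move $q$ by two towards $p_2$. The triangle inequalities
still hold and no positive entry becomes zero, so the triple remains admissible.
Its cost drops by two, by (ii) for $H_1$, while $|p-q|$ grows by at most two.
Repeating this for $p_1$ and for $p_2$ proves~\eqref{eq:closure}.

Finally, if $p\ge R_H-1$, then every $q\equiv p$ with $\hat g_H(q)<\infty$
satisfies $q\le p$. Hence~\eqref{eq:closure} implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Working bottom-up, we tabulate $g_H(0),\dots,g_H(R_H)$ for each piece. By
Lemma~\ref{lem:shape}(ii), the table determines all other values. A series
composition takes $O(R_H)$ time.

For a parallel composition, assume that $R_{H_2}\le R_{H_1}$. Fix
$p_2\le R_{H_2}$. For each $q\le R_H$, we need the minimum of $g_{H_1}(p_1)$
over
\[
p_1\equiv q+p_2,\qquad |q-p_2|\le p_1\le\min\{q+p_2,R_{H_1}\}.
\]
Here we omit the triples with $p_a=0$ and treat the zero triple separately. As
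$q$ increases, this window first grows and then slides to the right. A running
minimum followed by a sliding-window minimum handles all $q$ in $O(R_H)$ time.
Hence $\hat g_H$ is obtained in $O(R_{H_1}R_{H_2})$ time, and two linear sweeps
evaluate~\eqref{eq:closure}.

Every composition thus takes $O(|E(H_1)|\,|E(H_2)|)$ time. Each pair of edges is
separated by exactly one composition, so the total is $O(n^2)$.

To obtain a sequence, start with $p=0$ at $G$ and choose optimal triples
top-down. Every chosen entry counts flips of the final sequence, so it is at
most $n/2$. An optimal triple is found in $O(n)$ time from a stored minimizer
for $\hat g_H$, using the adjustments in the proof of Lemma~\ref{lem:shape}.
Then merge the sequences bottom-up as in Lemmas~\ref{lem:series}
and~\ref{lem:parallel}, storing each move as pointers to at most two moves of
the parts. Merging takes $O(n)$ time per piece, and listing the edges takes
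$O(n)$ time per flip.
\end{proof}

\subsection{Algorithm for Outerplanar Graphs}

Now fix an outerplane drawing of $G$, which can be found in linear time, and
choose $e_0$ on the outer cycle. We associate a piece $H_e$ with every edge $e$.
For an outer edge $e\ne e_0$, let $H_e=e$. For a chord $e$, take the face
incident to $e$ on the side away from $e_0$. For $e=e_0$, take its inner face.
Let $e_1,\dots,e_k$ be the other edges of this face, and let $S$ be the series
composition of $H_{e_1},\dots,H_{e_k}$. Then $H_e$ is the parallel composition
of $H_1=S$ and $H_2=e$. In particular, $H_{e_0}=G$.

By Lemma~\ref{lem:series},
\begin{equation}\label{eq:face}
g_S(p)=p+\sum_{i=1}^k\bigl(g_{H_{e_i}}(p)-p\bigr).
\end{equation}
Define a function $\bar g$ and an operator $\Phi$ by
\[
\bar g(p)=\min_{q\equiv p}\bigl(g_S(q)+|p-q|\bigr),\qquad
(\Phi f)(p)=1+\min\{f(p-1),f(p+1)\},
\]
where $f(-1)=\infty$.

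\begin{lemma}\label{lem:chord}
For $p\ge1$, we have $g_{H_e}(p)=(\Phi^{\lambda(e)}\bar g)(p)$. If $a=0$, then
$g_{H_e}(0)=g_S(0)$. If $a\ne0$, then $g_{H_e}(0)$ equals $\bar g(0)$ when
$\lambda(e)$ is even, and $1+\bar g(1)$ when $\lambda(e)=1$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:parallel}. Only triples $(p,q,p_2)$ with
$p_2\equiv\lambda(e)$ matter, and their cost is $g_S(q)+p_2$. If $p=0$, then
$p_2=q$, which gives the stated values. Let $p\ge1$.

If $\lambda(e)=2$, then $a=2$, and the smallest admissible $p_2$ for $q\equiv p$
is $\max\{|p-q|,2\}$. Minimizing over $q$ gives $(\Phi^2\bar g)(p)$.

If $\lambda(e)\le1$, the smallest admissible $p_2$ for $q\equiv p+\lambda(e)$ is
$|p-q|$, except that $q=0$ is forbidden when $a=1$. The exception does not
affect the minimum. Indeed, if $\lambda(e)=1$ and $a=1$, then $b=2$ and
$g_S(0)=\infty$. If $\lambda(e)=0$ and $p$ is even, then $q=2$ is at least as
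good as $q=0$, by Lemma~\ref{lem:shape}(i). Minimizing over $q$ gives
$(\Phi^{\lambda(e)}\bar g)(p)$.
\end{proof}

Flipping the cycles of $M\sd N$ in turn makes at most one path move in any
piece. By Lemma~\ref{lem:shape}(i), each $g_H$ is therefore finite on exactly
one parity class. For such a function $f$ and a position $x\ge1$ of the other
parity, define the \emph{slope}
\[
\delta_f(x)=\tfrac12\bigl(f(x+1)-f(x-1)\bigr),
\]
and put $\delta_f(0)=0$. The slopes of $\bar g$ lie in $\{-1,0,1\}$, and the
definition of $\Phi$ gives
\begin{equation}\label{eq:particles}
\delta_{\Phi f}(x)=\max\{\delta_f(x-1),0\}+\min\{\delta_f(x+1),0\}.
\end{equation}
Think of a slope $+1$ or $-1$ as a positive or negative \emph{particle}.
Equation~\eqref{eq:particles} says that $\Phi$ moves positive particles one step
right and negative particles one step left. Two particles that meet disappear,
and so does a particle that reaches $0$.

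\begin{lemma}\label{lem:stack}
A finite set of particles can be maintained in constant amortized time per
operation under the following operations: inspect or remove the leftmost
particle, insert a new leftmost particle, and apply $\Phi$.
\end{lemma}
\begin{proof}
Keep the particles on a stack, with the leftmost on top. Applying $\Phi$ only
increments a counter. Each particle records its position and the counter at its
insertion, so its current position is available in constant time.

Read the particles from left to right, with positive ones as opening brackets
and negative ones as closing brackets. A positive particle disappears exactly
when it meets its matching bracket, its \emph{partner}. By then, all particles
between the two have disappeared. An unmatched negative particle disappears when
it reaches $0$.

To maintain partners, keep the unmatched negative particles on a second stack. A
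newly inserted positive particle takes its partner from the top of that stack,
if it is nonempty. When a positive particle is removed, its partner is put back.

Particles that have disappeared are discarded only when they reach the top.
Before an inspection, removal or insertion, repeat the following as long as
possible. If the top particle is negative and has position at most $0$, discard
it from both stacks. If it is positive and has reached or passed its partner,
discard both and everything between them. Every particle is discarded at most
once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
By Lemma~\ref{lem:chord} and~\eqref{eq:particles}, the slopes of $g_{H_e}$ at
positions $x\ge2$ lie in $\{-1,0,1\}$. We represent $g_{H_e}$ by
\begin{itemize}
\item its values at $0$, $1$ and $2$,
\item an integer $r_e\ge2$ such that all slopes at positions $x>r_e$ equal $1$,
and
\item its particles at positions $2,\dots,r_e$, stored as in
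Lemma~\ref{lem:stack}.
\end{itemize}
For a single edge, we take $r_e=2$.

Consider a face as above. Write $r_i=r_{e_i}$, and number the edges so that
$r_1$ is the largest and $r_2$ the second largest of these integers. If $k=1$,
put $r_2=0$. Let $h=r_2+4$.

Remove the particles at positions at most $h$ from the first stack, and empty
the other stacks. The $i$-th summand of~\eqref{eq:face} is constant on its
parity class for $p\ge r_i$. Adding slopes therefore gives $g_S(p)$ for all
$p\le h+1$ in amortized time $O(1+\sum_{i\ge2}r_i)$.

For $p\ge h$, the functions $g_S$ and $g_{H_{e_1}}$ differ by a constant, so the
slopes of $g_S$ at positions greater than $h$ lie in $\{-1,0,1\}$. By
Lemma~\ref{lem:shape}(i), only $q\ge p$ matters in the definition of
$\bar g(p)$. Hence $\bar g(p)=g_S(p)$ for $p\ge h$, and the values for $p<h$
follow from
\[
\bar g(p)=\min\{g_S(p),\ \bar g(p+2)+2\}.
\]

Insert the particles of $\bar g$ at positions $h,\dots,1$ into the first stack.
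It now holds the particles of $\bar g$ up to position $\max\{r_1,h\}$. The
particles beyond that position are all positive and never meet another particle.
Apply $\Phi$ exactly $\lambda(e)$ times, remove the particle at position $1$ if
there is one, and put
\[
r_e=\max\{r_1,h\}+\lambda(e)\le r_1+6 .
\]
Lemma~\ref{lem:chord} gives the values of $g_{H_e}$ at $0,1,2$ from $g_S(0)$ and
$\bar g(0),\dots,\bar g(4)$. This completes the representation of $g_{H_e}$.

To bound the total time, consider the sum of the integers $r_e$ over the pieces
that have been built but not yet used. It is initially at most $2n$. Processing
a face adds at most $6-\sum_{i\ge2}r_i$ to it. Thus the sums $\sum_{i\ge2}r_i$
total $O(n)$ over all faces, and we obtain $\opt(I)=g_G(0)/2$ in linear time.
\end{proof}

\section{NP-Hardness for 2-Outerplanar Graphs of Treewidth Three}

This section shows that neither of the two graph classes can be enlarged by one
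more step.

\begin{theorem}\label{thm:hard}
Given $I=(G,M,N)$ and an integer $K$, deciding whether $\opt(I)\le K$ is
\NP-complete. This holds even if $G$ is a simple $2$-outerplanar bipartite graph
of maximum degree three, treewidth at most three, and pathwidth bounded by an
absolute constant.
\end{theorem}

Membership in \NP follows from $\opt(I)\le n/2$. For hardness, we reduce
\textsc{Vertex Cover}~\cite{Karp} to a scheduling problem on a tree. We then
translate schedules into reversals of directed cycles, and these into flips of
perfect matchings.

\subsection{A Scheduling Problem on Trees}

\defprob{\sched}{An even integer $K>0$ in unary; a tree $T$ with at least two
nodes, properly colored with the colors \emph{even} and \emph{odd}; a quota
$\beta(v)\in\{1,\dots,K\}$ for each node $v$; and sets $S_0,S_K$ of even
nodes.}{Question}{Is there a schedule?}

A \emph{schedule} assigns to each node $v$ a set $A_v\subseteq\{0,\dots,K\}$ of
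\emph{times}, all of the parity of $v$, such that
\begin{enumerate}
\item[(S1)] $|A_v|\ge\beta(v)$;
\item[(S2)] $0\in A_v$ if and only if $v\in S_0$, and $K\in A_v$ if and only if
$v\in S_K$;
\item[(S3)] if $u$ and $v$ are adjacent, no time in $A_u$ differs by one from a
time in $A_v$.
\end{enumerate}

\begin{lemma}\label{lem:sched}
\sched is \NP-hard, even for rooted trees of depth at most four.
\end{lemma}
\begin{proof}
Write $K=2q$, so that there are $q$ odd times. We first describe a gadget. For
$1\le r<q$, take an even node $x\in S_0\setminus S_K$ with quota $r$, and an
adjacent odd node $y$ with quota $q-r$. In a schedule, $\{t+1\mid t\in A_x\}$
and $A_y$ are disjoint sets of odd times. By the quotas, they partition the odd
times and $|A_x|=r$. If $t\in A_x$ and $t>0$, then $t-1\notin A_y$, and hence
$t-2\in A_x$. Therefore
\[
A_x=\{0,2,\dots,2r-2\},\qquad A_y=\{2r+1,2r+3,\dots,K-1\},
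\]
and these sets do satisfy the conditions on $x$ and $y$.

Joining an odd node to $x$ forbids it exactly the times up to $2r-1$. Joining an
even node to $y$ forbids it exactly the times from $2r$ on. Exchanging the roles
of $S_0$ and $S_K$ gives the mirror images of these two restrictions. Thus, by
attaching two gadgets to a node $v$, we can \emph{confine} $A_v$ to any
prescribed interval inside $[4,K-4]$, with no other effect.

Now take an instance of \textsc{Vertex Cover} with vertices $1,\dots,\nu$, at
least one edge, and a bound $k\le\nu$. Let $K=6\nu+6$. The root of $T$ is an odd
node $c$ with quota $q-2k$. For each edge $ij$ with $i<j$, add
\begin{itemize}
\item an even child $w_{ij}$ of $c$, with quota $1$, confined to $[6i,6j]$, and
\item an odd child $z_{ij}$ of $w_{ij}$, with quota $3(j-i)-2$, confined to
$[6i+3,6j-3]$.
\end{itemize}
Only gadget nodes belong to $S_0\cup S_K$. The tree has depth four.

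The quota of $z_{ij}$ forces it to take every odd time in its interval. Hence
the set of $w_{ij}$ is a nonempty subset of $\{6i,6j\}$. Given a schedule, let
$W$ be the set of vertices $i$ such that some child of $c$ takes the time $6i$.
Then $W$ is a vertex cover. The set $A_c$ avoids the $2|W|$ times $6i\pm1$ with
$i\in W$, so $|W|\le k$.

Conversely, let $W$ be a vertex cover with $|W|\le k$. Give each $w_{ij}$ the
time of one end of $ij$ in $W$, and give $c$ all odd times except $6i\pm1$ for
$i\in W$. Together with the forced sets of the other nodes, this is a schedule.
\end{proof}

\subsection{From Schedules to Orientations}

For orientations of a graph, a \emph{flip} reverses one directed cycle.

\defprob{\dem}{Orientations $D,D'$ of a simple cubic graph, with the same
in-degrees and without sources or sinks; an integer $K$; and a \emph{demand}
$d(e)\ge0$ for each edge $e$, which is odd exactly when $D$ and $D'$ differ on
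$e$. All numbers are in unary.}{Question}{Can $D$ be turned into $D'$ by at most
$K$ flips so that each edge $e$ is reversed at least $d(e)$ times?}

Take an instance of \sched. We build a triangulated polygon $\Delta$ whose
vertices are the nodes of $T$ and additional vertices called \emph{clocks}.
Start with an edge between the root and a clock. Process the other nodes from
the top down. For a node $u$ with parent $v$, choose a boundary edge $v\kappa$,
where $\kappa$ is a clock, and glue a triangle $v\kappa u$ onto it. Then glue a
triangle $vu\kappa'$ onto the edge $vu$, where $\kappa'$ is a new clock. By
induction, the following properties hold.
\begin{enumerate}
\item[(P1)] Nodes of $T$ and clocks alternate along the boundary of $\Delta$.
\item[(P2)] Every triangle consists of an odd node, a clock and an even node.
\item[(P3)] The nodes of $T$ induce exactly $T$. Every edge of $T$ is a chord of
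$\Delta$ with a clock on each side.
\end{enumerate}

Add a vertex $o$ outside $\Delta$, adjacent to all its vertices. Let $\Gamma$ be
the planar dual of this triangulation, drawn with $o$ as the outer face. Then
$\Gamma$ is a simple cubic graph whose inner faces are the vertices of $\Delta$.
It consists of a tree and an outer cycle through the leaves of that tree; that
is, it is a Halin graph.

We describe orientations of $\Gamma$ by heights on its faces, a standard device
for plane graphs~\cite{Propp,Felsner}. Rank the faces by
\[
o\ <\ \text{odd nodes}\ <\ \text{clocks}\ <\ \text{even nodes}.
\]
By (P2), adjacent faces have different ranks. Call $U\subseteq V(\Delta)$
\emph{closed} if, whenever $f\in U$, every neighbor of $f$ of higher rank is in
$U$. Let $D_\emptyset$ orient each edge so that the face of higher rank is on
its left. For a closed set $U$, obtain $D_U$ from $D_\emptyset$ by reversing the
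edges with exactly one incident face in $U$.

\begin{claim}\label{clm:flip}
Let $U$ be closed. The orientations obtained from $D_U$ by one flip are exactly
the $D_{U'}$ such that $U'$ is closed, one of $U,U'$ contains the other, and
$U\sd U'$ induces a nonempty connected subgraph of $\Delta$.
\end{claim}
\begin{proof}
Since $o$ is adjacent to every other face, planar duality shows that the
interiors of the cycles of $\Gamma$ are exactly the nonempty connected sets
$R\subseteq V(\Delta)$. Let $C$ be the cycle with interior $R$.

Consider an edge between faces $f<f'$. The difference $\ind_U(f')-\ind_U(f)$ is
$0$ if $f'$ is on the left of the edge in $D_U$, and $1$ otherwise. Hence $C$ is
directed counterclockwise if and only if $h=\ind_U+\ind_R$ satisfies
$h(f')-h(f)\in\{0,1\}$ across every edge. As $h(o)=0$ and all other faces are
adjacent to $o$, this says that $h$ is the indicator of a closed set $U'$.
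Reversing $C$ then gives $D_{U'}$. The clockwise case is the same with
$h=\ind_U-\ind_R$.
\end{proof}

The three faces around a vertex of $\Gamma$ have distinct ranks, so
$D_\emptyset$ has no source or sink. Every set $S$ of even nodes is closed, and
$D_S$ is obtained from $D_\emptyset$ by flipping the faces in $S$ one at a time.
Thus $D_S$ has the same in-degrees as $D_\emptyset$.

Let $D=D_{S_0}$ and $D'=D_{S_K}$, and keep the same $K$. Give demand $K$ to each
edge between $o$ and a clock. For each node $v$ of $T$, choose one edge $e_v$ of
$\Gamma$ between $v$ and a clock, and put
\[
d(e_v)=2\beta(v)-\ind_{S_0}(v)-\ind_{S_K}(v).
\]
Every other edge gets demand $1$ if $D$ and $D'$ differ on it, and $0$
otherwise; these last demands are met by every sequence from $D$ to $D'$. All
demands have the required parity.

\begin{lemma}\label{lem:halin}
This instance of \dem is a yes-instance if and only if a schedule exists.
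\end{lemma}
\begin{proof}
Call a sequence $U_0,\dots,U_K$ of closed sets \emph{clocked} if $U_t$ contains
all clocks for odd $t$, and no clock for even $t$. Every node of $T$ is adjacent
to a clock. Hence, in a clocked sequence, $U_t$ contains all even nodes for odd
$t$, and no odd node for even $t$. Clocked sequences therefore correspond
bijectively to families $(A_v)$ of sets of times of the correct parities,
through
\[
U_t=\begin{cases}
\{v\mid t\in A_v\}&\text{if $t$ is even},\\
V(\Delta)\setminus\{v\mid t\in A_v\}&\text{if $t$ is odd}.
\end{cases}
\]
Consecutive sets in a clocked sequence are nested, and
\[
U_{t-1}\sd U_t=V(\Delta)\setminus X_t,\qquad\text{where }
X_t=\{v\in V(T)\mid t-1\in A_v\text{ or }t\in A_v\}.
\]

A solution of \dem must have exactly $K$ flips, each enclosing all clocks. By
Claim~\ref{clm:flip}, it has the form $D_{U_0},\dots,D_{U_K}$ for a clocked
sequence. It remains to show that a clocked sequence gives a solution if and
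only if $(A_v)$ is a schedule.

First, (S2) says precisely that $U_0=S_0$ and $U_K=S_K$.

Second, by Claim~\ref{clm:flip}, step $t$ is a flip if and only if $\Delta-X_t$
is connected. If $X_t$ contains both ends of an edge of $T$, then $\Delta-X_t$
is disconnected by (P3). Otherwise, $X_t$ is independent in $\Delta$. The
neighbors of each $v\in X_t$ then form a path outside $X_t$ between the two
boundary neighbors of $v$. Rerouting the boundary cycle along these paths shows
that $\Delta-X_t$ is connected. So all steps are flips if and only if all $X_t$
are independent in $T$, which is (S3).

Third, $e_v$ is reversed in step $t$ if and only if $v\in X_t$. Each time in
$A_v$ accounts for two such steps, except that $0$ and $K$ account for one each.
Given (S2), the edge $e_v$ is thus reversed
$2|A_v|-\ind_{S_0}(v)-\ind_{S_K}(v)$ times. Its demand is met if and only if
(S1) holds for $v$. All other demands are met automatically.
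\end{proof}

\subsection{From Orientations to Perfect Matchings}

We enforce demands by chains of ladders. The idea of forcing repeated passages
in this way comes from the towers of N\"obel and Steiner~\cite{NS}, also used
in~\cite{Wulf,LM}. We use a version that enforces any prescribed number of
passages.

A \emph{ladder of height $d\ge1$} consists of paths $x_1\cdots x_d$ and
$y_1\cdots y_d$ and \emph{rungs} $x_jy_j$ for $j=1,\dots,d$. Its only
$x_1$--$y_1$ paths are
\[
\pi_j=x_1\cdots x_jy_j\cdots y_1\qquad(j=1,\dots,d),
\]
and each contains exactly one rung. To orient an edge, take the least $j$ such
that $\pi_j$ contains it. Orient it along $\pi_j$ from $x_1$ to $y_1$ if $j$ is
odd, and the other way if $j$ is even.

After $\pi_1,\dots,\pi_{j-1}$ have been reversed, an edge that first occurs in
$\pi_i$, where $i\le j$, has been reversed $j-i$ times. At that moment $\pi_j$
is therefore directed, from $x_1$ to $y_1$ if $j$ is odd and the other way if
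$j$ is even. The \emph{target} orientation of the ladder is the result of
reversing $\pi_1,\dots,\pi_d$ in this order. It differs from the initial
orientation on every rung. Note also that each rung except the last joins a
vertex of in-degree two to a vertex of out-degree two.

Take an instance of \dem. Replace each edge $e$ with $d(e)\ge1$, directed from
$u$ to $v$ in $D$, by a chain of $K+1$ ladders of height $d(e)$. Directed
\emph{connecting edges} lead from $u$ to $x_1$ of the first ladder, from $y_1$
of each ladder to $x_1$ of the next, and from $y_1$ of the last ladder to $v$.
Call the resulting orientation $\tilde D$. In the orientation $\tilde D'$, the
ladders have their target orientations, and the connecting edges follow the
direction of $e$ in $D'$. Since $d(e)$ has the required parity, $\tilde D$ and
$\tilde D'$ have the same in-degrees. They have no sources or sinks.

\begin{lemma}\label{lem:ladder}
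The instance of \dem is a yes-instance if and only if $\tilde D$ can be turned
into $\tilde D'$ by at most $K$ flips.
\end{lemma}
\begin{proof}
Given a solution, route the $i$-th flip that uses $e$ through
$\pi_{\min\{i,d(e)\}}$ in every ladder of the chain of $e$. The number of flips
that use $e$ exceeds $d(e)$ by a nonnegative even number. So every ladder ends
in its target orientation.

Conversely, consider at most $K$ flips from $\tilde D$ to $\tilde D'$. Each
cycle either lies inside one ladder or traverses completely every chain of which
it uses an edge. Read the direction of $e$ from its connecting edges. The flips
of the second kind then form a flip sequence from $D$ to $D'$. Among the $K+1$
ladders of $e$, one contains no flip of the first kind. All its $d(e)$ rungs
must be reversed, and each traversal reverses only one. Hence $e$ is used at
least $d(e)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
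Apply Lemmas~\ref{lem:sched}, \ref{lem:halin} and~\ref{lem:ladder} in turn. We
pass from $\tilde D$ to matchings by the usual correspondence
(see~\cite{ACHKMSV}). Put a vertex in the class $X$ if it has out-degree one,
and in the class $Y$ otherwise; the vertices of $Y$ have in-degree one.
Subdivide each edge with both ends in one class by a vertex of the other class.
This does not affect flip distances, and it gives a simple bipartite graph $G$
of maximum degree three. Only the last rung of a ladder can be subdivided.

In an orientation of $G$ with these in-degrees, the edges directed from $X$ to
$Y$ form a perfect matching. Every perfect matching arises from exactly one such
orientation, and its alternating cycles are the directed cycles. Let $M$ and $N$
correspond to $\tilde D$ and $\tilde D'$. Then $\opt(G,M,N)\le K$ if and only if
the given graph has a vertex cover of size at most $k$. The construction takes
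polynomial time. It remains to check the structure of $G$.

\emph{Treewidth.} Halin graphs have treewidth three~\cite{Bodlaender}. The graph
$G$ arises from $\Gamma$ by replacing edges with two-terminal series-parallel
graphs, so its treewidth is at most three.

\emph{Outerplanarity.} Draw the connecting edges and first rungs of each chain
along the edge it replaces, and let the ladders extend into an inner face.
Delete the vertices on the outer face. Every cycle of $\Gamma$ meets the outer
cycle, so each remaining cycle lies in one ladder. Such a cycle has no vertex in
its interior, because the intermediate rungs are not subdivided. Hence all
remaining vertices are on the outer face, and $G$ is $2$-outerplanar.

\emph{Pathwidth.} The inner vertices of $\Gamma$ are the triangles of $\Delta$,
and they form a tree of maximum degree three. The triangles that contain the
root of $T$ form a path in it. In each subtree left by removing this path, all
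nodes of $T$ that occur are descendants of a single child $u$ of the root,
including $u$. The triangles of the subtree that contain $u$ again form a path,
and so on. Lay out each path in order, and insert each hanging subtree
recursively just after its point of attachment. Insert each outer vertex of
$\Gamma$ just after its inner neighbor.

Since $T$ has depth four, every gap in this layout is crossed by $O(1)$ tree
edges. Each outer edge can be charged to the tree path that bounds the same
inner face, and each tree edge lies on two such paths. So every gap is crossed
by $O(1)$ edges of $\Gamma$, and $\Gamma$ has bounded pathwidth. Replacing edges
by chains of ladders and subdividing adds only a constant.
\end{proof}

Ladders also show that the running time in Theorem~\ref{thm:sp} is optimal.

\begin{proposition}\label{prop:output}
There are arbitrarily large outerplanar instances in which the cycles of every
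shortest reconfiguration sequence have total length $\Omega(n^2)$.
\end{proposition}
\begin{proof}
Take a directed cycle of length $d\ge3$, and replace one edge by a chain of
three ladders of height $d$. In the final orientation, the ladders have their
target orientations, and the other edges are reversed if and only if $d$ is odd.
Convert this to matchings as above. The graph is outerplanar, as one sees by
drawing the ladders outside the cycle, and $n=\Theta(d)$.

A sequence of $d$ flips exists, and all $3d$ rungs must be reversed. A flip
inside a ladder reverses two rungs, and a flip around the cycle reverses three.
So every shortest sequence consists of $d$ flips around the cycle, each of
length at least $d$.
\end{proof}

\section{Conclusion}

Shortest paths on perfect matching polytopes can be found in polynomial time up
to treewidth two. The problem becomes \NP-hard as soon as treewidth three or a
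second outerplanar layer is allowed.

We have not settled approximability on graphs of bounded treewidth. Our
reduction only separates $K$ flips from $K+1$, and the reductions
of~\cite{CS,LM} need unbounded treewidth. Is there a constant-factor
approximation for every fixed treewidth? We also do not know the smallest
pathwidth for which the problem is \NP-hard, or whether the optimal length can
be computed in linear time for all graphs of treewidth two.

\end{document}
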